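\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[a4paper,margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\sfg}{\mathsf{g}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfPi}{\mathsf{\Pi}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bsf}{\boldsymbol{f}}
\newcommand{\bsh}{\boldsymbol{h}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Brac}[1]{[\![#1]\!]}
\newcommand{\trino}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Paracontrolled representations by recentering}
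\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bailleul and Hoshino's paracontrolled representation
of models and of the reconstruction operator. It rests on one linear identity,
uses no commutator estimate, and proves the reconstruction theorem on the way.
The parametrization of admissible models follows.
\end{abstract}

\maketitle

\section{Introduction}

Hairer's theory of regularity structures \cite{Hai14} and the paracontrolled
calculus of Gubinelli, Imkeller and Perkowski \cite{GIP15} both describe the
solution of a singular stochastic PDE by comparing it with a family of
reference distributions. The first theory makes the comparison near each point,
using a model and a modelled distribution. The second makes it globally, using
paraproducts $\sfP_ah$. Bailleul and Hoshino showed in \cite{BH1} how to pass
from the first description to the second. They attach to a model
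$\sfM=(\sfg,\sfPi)$ two families of \emph{brackets}, defined by induction on the
homogeneity of the basis vectors $\sigma\in\mcB$ and $\tau\in\mcB^+$ from
\begin{align}
\sfPi\sigma&=\sum_{\mu<\sigma}\sfP_{\sfg(\sigma/\mu)}\Brac{\mu}^{\sfM}
+\Brac{\sigma}^{\sfM},\label{EqBracket}\\
\sfg(\tau)&=\sum_{\unit<^+\nu<^+\tau}\sfP_{\sfg(\tau/^+\nu)}\Brac{\nu}^{\sfg}
+\Brac{\tau}^{\sfg},\label{EqBracketPlus}
\end{align}
and extended linearly. The purpose of this work is to give a simple proof of
their main theorem. The terminology is recalled in Section \ref{SecBasics}.

\begin{thm}\label{ThmMain1}
Let $\sfM=(\sfg,\sfPi)$ be a model on a concrete regularity structure
$\mathscr T=(T^+,T)$.
\begin{enumerate}
\item For homogeneous $\sigma\in T$ and $\tau\in T^+$, one has
$\Brac{\sigma}^{\sfM}\in\mcC^{|\sigma|}$ and
$\Brac{\tau}^{\sfg}\in\mcC^{|\tau|}$. These brackets are locally Lipschitz
functions of the model.
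\item For every $\gamma\in\bbR$ there is a continuous linear map
\[
\mcD^\gamma(\mathscr T,\sfg)\to\mcC^\gamma\times
\prod_{\tau\in\mcB,\,|\tau|<\gamma}\mcC^{\gamma-|\tau|},\qquad
\bsf=\sum_{|\tau|<\gamma}f^\tau\tau\ \mapsto\
\Big(\Brac{\bsf}^{\sfM},\big(\Brac{f^\tau}^{\sfg}\big)_\tau\Big),
\]
such that
\begin{equation}\label{EqCoefficients}
f^\tau=\sum_{\tau<\mu,\,|\mu|<\gamma}\sfP_{f^\mu}\Brac{\mu/\tau}^{\sfg}
+\Brac{f^\tau}^{\sfg},
\end{equation}
and such that the distribution
\begin{equation}\label{EqR}
\bfR\bsf:=\sum_{|\tau|<\gamma}\sfP_{f^\tau}\Brac{\tau}^{\sfM}+\Brac{\bsf}^{\sfM}
\end{equation}
is a reconstruction of $\bsf$ if $\gamma\neq0$. If $\gamma=0$, it satisfies the
reconstruction bound up to a factor $1+|\log\lambda|$.
\end{enumerate}
\end{thm}

The 2018 version of \cite{BH1} states the case $\gamma=0$ without the logarithm.
That statement is false, as a reconstruction need not exist then. Caravenna and
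Zambotti \cite{CZ20} observed this for general germs, and Section \ref{SecZero}
gives an example in the present setting.

The proof in \cite{BH1} expands the recentered model $\sfPi_x\sigma$ as an
alternating sum over chains $\sigma_n<\dots<\sigma_1<\sigma$ and applies a
two-parameter paraproduct to it. A telescoping argument leaves sums of
commutators $\sfP_a\sfP_bc-\sfP_{ab}c$. These are handled by a refinement of an
estimate from \cite{BB19}, and a reconstruction result for germs completes the
argument.

We avoid these steps by observing that \eqref{EqBracket} is \emph{linear in
$\sigma$}. It can therefore be applied to the recentered vector
$\widehat{\sfg_x^{-1}}\sigma$, with $x$ frozen. Up to a low frequency term, this
gives
\[
\sfPi_x\sigma\simeq\Brac{\sigma}^{\sfM}
+\sum_{\mu<\sigma}\sfP_{\sfg_{\cdot x}(\sigma/\mu)}\Brac{\mu}^{\sfM}.
\]
The coefficient $\sfg_{\cdot x}(\sigma/\mu)$ vanishes at $x$ to the order
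$|\sigma|-|\mu|$, which is exactly the regularity that $\Brac{\mu}^{\sfM}$
lacks. Evaluating the Littlewood--Paley blocks \emph{at the point $x$} then
proves item (1). The same identity drives the proof of item (2).

The second result of \cite{BH1} concerns structures with an integration
operator. We prove it as well, under the assumptions of that work, which are
recalled in Section \ref{SecAdmissible}.

\begin{thm}\label{ThmMain2}
Let $\mathscr T$ satisfy Assumptions {\rm(A)}, {\rm(B)}, {\rm(C)}, with
$\beta_0>-\theta$ and $T_0=\langle\unit\rangle$. Then
$\sfM\mapsto\big(\Brac{\tau}^{\sfM}\big)_{\tau\in\mcB,\,|\tau|<0}$ is a bijection
from the set of admissible models onto
$\prod_{\tau\in\mcB,\,|\tau|<0}\mcC^{|\tau|}$.
\end{thm}

The 2018 statement also prescribes arbitrary brackets in homogeneity zero. This
is not possible; the remark at the end of Section \ref{SecAdmissible} explains
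why, and what holds when $T_0$ is larger. The sequel \cite{BH2} likewise takes
$\gamma\ne0$ and $|\tau|<0$.

Paraproducts and modelled distributions were first related in
\cite[Section 6]{GIP15} and by Martin and Perkowski \cite{MP20}. Theorem
\ref{ThmMain1} is used in \cite{BH2,Hos20}, and Bailleul and Moench \cite{BM24}
study the passage in the opposite direction. Bruned and Moench \cite{BM26}
recently gave representations based on another family of reference
distributions; our comparisons are with \cite{BH1}.

The contribution of this work is the recentering argument. Several other devices
are borrowed. The use of $\mathscr T^+$, $\bsf/\tau$ and $\bsh_\tau$ below comes
from \cite{BH1}, where a bound similar to Lemma \ref{LemPara} also occurs inside
the commutator estimate. Lemma \ref{LemModel} and the form of the correction
\eqref{EqDefnBracketF} follow \cite[Section 6]{GIP15}. The weights $w_i$ are
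those of Bony's two-microlocal spaces \cite{Jaf91}. Section \ref{SecAdmissible}
condenses the extension arguments of \cite[Sections 3 and 5]{Hai14}. Everything
we use is proved here, apart from textbook facts on Littlewood--Paley blocks and
Hopf algebras.

Section \ref{SecBasics} fixes the setting. Theorem \ref{ThmMain1} is proved in
Section \ref{SecRepresentation} and Theorem \ref{ThmMain2} in Section
\ref{SecAdmissible}. Appendix \ref{AppLP} collects what we need on
Littlewood--Paley blocks.

\medskip
\noindent\textbf{Notations.}
\emph{We write $\mcC^\alpha=B^\alpha_{\infty\infty}(\bbR^d)$, with norm
$\|\cdot\|_\alpha$. The Littlewood--Paley blocks are $(\Delta_i)_{i\ge-1}$, and
\[
\Delta_{\le i}:=\sum_{j\le i}\Delta_j,\qquad
\sfP_ah:=\sum_{j\ge1}(\Delta_{\le j-2}\,a)\,\Delta_jh,\qquad
w_i(z):=1+2^i|z|.
\]
Implicit constants may depend on the bounds satisfied by the model on finitely
many basis vectors. They never depend on points, scales or test functions.}

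\section{Basics on regularity structures}\label{SecBasics}

\subsection*{Concrete regularity structures}
A \emph{concrete regularity structure} $\mathscr T=(T^+,T)$ consists of two
objects. The first is a graded Hopf algebra
$T^+=\bigoplus_{\alpha\in A^+}T^+_\alpha$, with $A^+\subset[0,\infty)$,
$T_0^+=\langle\unit\rangle$, coproduct $\Delta^+$ and antipode $\mathcal A$. The
second is a graded space $T=\bigoplus_{\beta\in A}T_\beta$ with a linear map
$\Delta:T\to T\otimes T^+$ such that
\[
(\Delta\otimes\Id)\Delta=(\Id\otimes\Delta^+)\Delta,\qquad
\Delta\sigma\in\sigma\otimes\unit+\sum_{\beta<\alpha}T_\beta\otimes T^+_{\alpha-\beta}
\quad(\sigma\in T_\alpha).
\]
The homogeneous components have finite dimension. The index sets are bounded
below and have no accumulation point, and $\beta_0:=\min A$.

Fix homogeneous bases $\mcB$ of $T$ and $\mcB^+\ni\unit$ of $T^+$, and denote
homogeneity by $|\cdot|$. For $v\in T$, write $v=\sum_{\mu\in\mcB}v^\mu\mu$ and
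$\Delta v=\sum_{\mu\in\mcB}\mu\otimes(v/\mu)$. For $\sigma,\mu\in\mcB$, the
notation $\mu<\sigma$ means $\mu\ne\sigma$ and $\sigma/\mu\neq0$. In that case
$\sigma/\mu$ has homogeneity $|\sigma|-|\mu|>0$.

The characters of $T^+$ form a group $G^+$, with
$g*g'=(g\otimes g')\Delta^+$ and $g^{-1}=g\circ\mathcal A$. It acts on $T$ by
\[
\widehat g\,v:=\sum_{\mu\in\mcB}g(v/\mu)\,\mu,\qquad
\widehat{g*g'}=\widehat g\,\widehat{g'}.
\]
The pair $\mathscr T^+:=(T^+,T^+)$ is itself a concrete regularity structure, for
which we write $/^+$, $<^+$ and $\widehat g^{\,+}$. In the comodule identity,
apply $g$ to the last factor and take the $\mu$-coordinate of the first. This
gives
\begin{equation}\label{EqQuotient}
(\widehat g\,v)/\mu=\widehat g^{\,+}(v/\mu).
\end{equation}

\subsection*{Models}
Fix $r>\max(0,-\beta_0)$. A \emph{test function} is a function $\varphi$ supported
in the closed unit ball, with $\|\varphi\|_r\le1$. For $0<\lambda\le1$, set
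$\varphi_x^\lambda:=\lambda^{-d}\varphi\big((\cdot-x)/\lambda\big)$.

\begin{defn}
Given $\sfg:\bbR^d\to G^+$ and a linear map $\sfPi:T\to\mcC^{\beta_0}$, set
$\sfg_{yx}:=\sfg_y*\sfg_x^{-1}$ and $\sfPi_x:=\sfPi\,\widehat{\sfg_x^{-1}}$. The
pair $(\sfg,\sfPi)$ is a \emph{model} if, for each $\tau\in\mcB^+$ and
$\sigma\in\mcB$,
\begin{equation}\label{EqModel}
|\sfg_x(\tau)|\lesssim1,\qquad|\sfg_{yx}(\tau)|\lesssim|y-x|^{|\tau|},\qquad
|\langle\sfPi_x\sigma,\varphi_x^\lambda\rangle|\lesssim\lambda^{|\sigma|}.
\end{equation}
\end{defn}

The distance between two models is measured by the norms
$\|(\sfPi-\sfPi')\sigma\|_{\beta_0}$ and by the best constants in
\eqref{EqModel} for $\sfg_x-\sfg'_x$, $\sfg_{yx}-\sfg'_{yx}$ and
$\sfPi_x-\sfPi'_x$.

We write $\sfg(\tau)$ for the function $y\mapsto\sfg_y(\tau)$, and
$\sfg_{\cdot x}(\tau)$ for $y\mapsto\sfg_{yx}(\tau)$. These functions are bounded,
as is $x\mapsto\sfg_x^{-1}(\tau)=\sfg_x(\mathcal A\tau)$. They are continuous
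since $\sfg_y=\sfg_{yx}*\sfg_x$. The map $\tau\mapsto\sfg(\tau)$, in the role of
$\sfPi$, defines with $\sfg$ a model $\sfM^+$ on $\mathscr T^+$. Its recentered
map is $\tau\mapsto\sfg_{\cdot x}(\tau)$.

\begin{lem}\label{LemModel}
For a model and $\sigma\in\mcB$, one has
\begin{gather}
|\langle\sfPi_x\sigma,\varphi_y^\lambda\rangle|\lesssim
\lambda^{|\sigma|}\big(1+|y-x|/\lambda\big)^{|\sigma|-\beta_0},\label{EqOffDiagonal}\\
|\Delta_{\le i}(\sfPi_x\sigma)(x)|+|\Delta_i(\sfPi_x\sigma)(x)|\lesssim2^{-i|\sigma|}.
\label{EqModelBlocks}
\end{gather}
\end{lem}

\begin{proof}
The first bound follows from \eqref{EqModel} and
$\sfPi_x\sigma=\sum_\mu\sfg_{yx}(\sigma/\mu)\,\sfPi_y\mu$. For the second, it is
enough to treat $\Delta_{\le i}$. One has
$\Delta_{\le i}h(x)=\langle h,\psi_x^\lambda\rangle$, with $\lambda=2^{-i-1}$ and
$\psi$ a fixed Schwartz function. A periodic partition of unity gives
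$\psi=\sum_{k\in d^{-1}\mathbb Z^d}c_k\,\varphi_k(\cdot-k)$, with test functions
$\varphi_k$ and rapidly decreasing coefficients $c_k$. Apply
\eqref{EqOffDiagonal} to $\varphi_k$ at $y=x+\lambda k$, and sum over $k$.
\end{proof}

\subsection*{Modelled distributions}
The space $\mcD^\gamma(\mathscr T,\sfg)$ consists of the bounded functions
$\bsf=\sum_{|\mu|<\gamma}f^\mu\mu:\bbR^d\to T_{<\gamma}$ such that
\begin{equation}\label{EqModelled}
\big|\big(\bsf(y)-\widehat{\sfg_{yx}}\bsf(x)\big)^\mu\big|
\le\|\bsf\|\,|y-x|^{\gamma-|\mu|}\qquad(|\mu|<\gamma),
\end{equation}
where $\|\bsf\|<\infty$ denotes the best constant. Such functions are continuous.
The norm is $\trino{\bsf}:=\|\bsf\|+\max_\mu\|f^\mu\|_{L^\infty}$. A
\emph{reconstruction} of $\bsf$ is a distribution $R$ such that
\begin{equation}\label{EqReconstruction}
|\langle R-\sfPi_x\bsf(x),\varphi_x^\lambda\rangle|\lesssim\|\bsf\|\,\lambda^\gamma.
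\end{equation}
If $\gamma>0$ there is at most one, because the mollifications of the difference
of two reconstructions converge uniformly to $0$.

\section{Representation of models and of the reconstruction operator}
\label{SecRepresentation}

\subsection{Recentering a paracontrolled representation}

We need a single estimate on paraproducts.

\begin{lem}\label{LemPara}
Let $h\in\mcC^\beta$, $\alpha\ge0$ and $x\in\bbR^d$. Let $a\in L^\infty$ satisfy
$|a(z)|\le C|z-x|^\alpha$ for all $z$. Then
\[
|\Delta_i(\sfP_ah)(y)|\lesssim C\,\|h\|_\beta\,2^{-i(\alpha+\beta)}\,w_i(y-x)^\alpha .
\]
\end{lem}

\begin{proof}
One has $|a|\le C2^{-j\alpha}w_j(\cdot-x)^\alpha$ for every $j$. By
\eqref{EqWeight},
\[
|(\Delta_{\le j-2}\,a)\,\Delta_jh|\lesssim
C\,\|h\|_\beta\,2^{-j(\alpha+\beta)}w_j(\cdot-x)^\alpha.
\]
Only the terms with $|i-j|\le4$ contribute to $\Delta_i(\sfP_ah)$, so a second
use of \eqref{EqWeight} concludes.
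\end{proof}

The case $\alpha=0$ shows that \eqref{EqBracket} defines a linear map
$\Brac{\cdot}=\Brac{\cdot}^{\sfM}:T\to\mcC^{\beta_0}$. For a bounded function $u$
with values in some $T_{<\gamma}$, set
\[
\bfP(u):=\sum_{\mu\in\mcB}\sfP_{u^\mu}\Brac{\mu}.
\]
This expression is linear in $u$.

\begin{prop}\label{PropRecentering}
For all $v\in T$ and $x\in\bbR^d$, one has
\begin{equation}\label{EqRecentering}
\sfPi_xv=\bfP\big(\widehat{\sfg_{\cdot x}}\,v\big)
+\Delta_{\le0}\Brac{\widehat{\sfg_x^{-1}}v}.
\end{equation}
\end{prop}

\begin{proof}
For $\sigma\in\mcB$ one has
$\widehat{\sfg_y}\sigma=\sigma+\sum_{\mu<\sigma}\sfg_y(\sigma/\mu)\mu$. Since
$\sfP_1=\Id-\Delta_{\le0}$, the definition \eqref{EqBracket} reads
\[
\sfPi\sigma=\bfP\big(\widehat{\sfg_\cdot}\,\sigma\big)+\Delta_{\le0}\Brac{\sigma}.
\]
By linearity this holds for every $\sigma\in T$. Take
$\sigma=\widehat{\sfg_x^{-1}}v$.
\end{proof}

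\subsection{Proof of Theorem \ref{ThmMain1}}

\begin{proof}[Proof of item {\rm(1)}]
For $v=\sigma\in\mcB$, identity \eqref{EqRecentering} reads
\begin{equation}\label{EqBracketRecentered}
\Brac{\sigma}=\sfPi_x\sigma-\sum_{\mu<\sigma}
\Big(\sfP_{\sfg_{\cdot x}(\sigma/\mu)}\Brac{\mu}
+\sfg_x^{-1}(\sigma/\mu)\,\Delta_{\le0}\Brac{\mu}\Big).
\end{equation}
Assume by induction that $\Brac{\mu}\in\mcC^{|\mu|}$ for all $\mu<\sigma$. Apply
$\Delta_i$ and evaluate at $x$. The first term is $O(2^{-i|\sigma|})$ by
\eqref{EqModelBlocks}. So are the paraproducts, by Lemma \ref{LemPara} with
$\alpha=|\sigma|-|\mu|$ and $\beta=|\mu|$. The last terms are bounded, and they
vanish for $i\ge2$. As $x$ is arbitrary, $\Brac{\sigma}\in\mcC^{|\sigma|}$.

To compare two models, subtract the two identities \eqref{EqBracketRecentered}.
The proof of Lemma \ref{LemModel} applies to
\[
\sfPi_x-\sfPi_x'=(\sfPi_y-\sfPi_y')\,\widehat{\sfg_{yx}}
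+\sfPi_y'\big(\widehat{\sfg_{yx}}-\widehat{\sfg'_{yx}}\big).
\]
The other terms are bilinear in $\Brac{\mu}$ and in either $\sfg_{\cdot x}$ or
$\sfg_x^{-1}=\sfg_x\circ\mathcal A$. The same induction thus gives the local
Lipschitz bound.

Finally, $\sfP_a1=0$ for every $a$. So \eqref{EqBracketPlus} is \eqref{EqBracket}
for the model $\sfM^+$, and $\Brac{\cdot}^{\sfg}=\Brac{\cdot}^{\sfM^+}$ is covered
by what precedes.
\end{proof}

\begin{proof}[Proof of item {\rm(2)}]
We may assume $m:=\gamma-\beta_0>0$, as $\bsf=0$ otherwise. Set
\[
G_x:=\bfP(\bsf)-\sfPi_x\bsf(x).
\]
The $\mcC^{\beta_0}$ norm of $G_x$ is $O(\trino{\bsf})$, uniformly in $x$. We have
the two bounds
\begin{align}
|\Delta_iG_x(y)|&\lesssim\|\bsf\|\,2^{-i\gamma}w_i(y-x)^m&&(i\ge2),\label{EqHigh}\\
|\Delta_{\le i}(G_x-G_y)(y)|&\lesssim\|\bsf\|\,2^{-i\gamma}w_i(y-x)^m&&(i\ge-1).
\label{EqLow}
\end{align}
Indeed, \eqref{EqRecentering} gives
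$\Delta_iG_x=\Delta_i\bfP\big(\bsf-\widehat{\sfg_{\cdot x}}\bsf(x)\big)$ for
$i\ge2$. So \eqref{EqHigh} follows from \eqref{EqModelled}, item (1) and Lemma
\ref{LemPara}, with $\alpha=\gamma-|\mu|$ and $\beta=|\mu|$. Next,
$G_x-G_y=\sfPi_y\big(\bsf(y)-\widehat{\sfg_{yx}}\bsf(x)\big)$, so \eqref{EqLow}
follows from \eqref{EqModelled} and \eqref{EqModelBlocks}.

\smallskip
\emph{The remainder.} Define
\begin{equation}\label{EqDefnBracketF}
\Brac{\bsf}(y):=-\sum_{i\ge-1}\Delta_iG_y(y)\quad\text{if }\gamma>0,\qquad
\Brac{\bsf}(y):=-\Delta_{\le1}G_y(y)\quad\text{if }\gamma\le0.
\end{equation}
By \eqref{EqHigh}, this is a continuous function of size $O(\trino{\bsf})$. It
depends linearly on $\bsf$. For $n\ge1$,
\[
\big(\Brac{\bsf}+\Delta_{\le n}G_x\big)(y)=
\begin{cases}
\Delta_{\le n}(G_x-G_y)(y)-\sum_{i>n}\Delta_iG_y(y)&\text{if }\gamma>0,\\[2pt]
\Delta_{\le1}(G_x-G_y)(y)+\sum_{2\le i\le n}\Delta_iG_x(y)&\text{if }\gamma\le0.
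\end{cases}
\]
Summing the bounds \eqref{EqHigh} and \eqref{EqLow} gives
\begin{equation}\label{EqMain}
\big|\Brac{\bsf}+\Delta_{\le n}G_x\big|\lesssim\|\bsf\|\,2^{-n\gamma}w_n(\cdot-x)^m,
\end{equation}
with an extra factor $n$ if $\gamma=0$.

If $\gamma\le0$, then $\Brac{\bsf}\in L^\infty\subset\mcC^\gamma$. If $\gamma>0$ and
$i\ge2$, take $n=i+1$ in \eqref{EqMain}, apply $\Delta_i$ and evaluate at $x$.
Since $\Delta_i\Delta_{\le i+1}=\Delta_i$, the bounds \eqref{EqWeight} and
\eqref{EqHigh} give $|\Delta_i\Brac{\bsf}(x)|\lesssim\|\bsf\|2^{-i\gamma}$. In both
cases $\|\Brac{\bsf}\|_\gamma\lesssim\trino{\bsf}$.

\smallskip
\emph{The reconstruction bound.} With $\bfR\bsf=\bfP(\bsf)+\Brac{\bsf}$ and
$n\ge0$, one has
\[
\bfR\bsf-\sfPi_x\bsf(x)=\big(\Brac{\bsf}+\Delta_{\le n+1}G_x\big)
+\sum_{i\ge n+2}\Delta_iG_x.
\]
Test this against $\varphi_x^\lambda$, with $2^{-n-1}<\lambda\le2^{-n}$. The first
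term is $O(\|\bsf\|\lambda^\gamma)$ by \eqref{EqMain}, with an extra factor $n+1$
if $\gamma=0$. The sum is $O(\|\bsf\|\lambda^\gamma)$ by \eqref{EqHigh} and Lemma
\ref{LemTest}, since $m-\gamma=-\beta_0<r$. This proves the claim on
\eqref{EqR}.

\smallskip
\emph{The coefficients.} Let $\tau\in\mcB$ with $|\tau|<\gamma$. The map
$v\mapsto v/\tau$ lowers homogeneities by $|\tau|$. By \eqref{EqQuotient}, the map
$\bsf\mapsto\bsf/\tau$ is thus continuous from $\mcD^\gamma(\mathscr T,\sfg)$ to
$\mcD^{\gamma-|\tau|}(\mathscr T^+,\sfg)$. Moreover
\[
f^\tau(y)-\sfg_{yx}\big(\bsf(x)/\tau\big)
=\big(\bsf(y)-\widehat{\sfg_{yx}}\bsf(x)\big)^\tau=O\big(|y-x|^{\gamma-|\tau|}\big).
\]
As $\gamma-|\tau|>0$, the function $f^\tau$ is the unique reconstruction of
$\bsf/\tau$ for the model $\sfM^+$. Formula \eqref{EqR} for this model gives
\[
f^\tau=\sum_\mu\sfP_{f^\mu}\Brac{\mu/\tau}^{\sfg}+\Brac{\bsf/\tau}^{\sfM^+}.
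\]
The term $\mu=\tau$ is $\sfP_{f^\tau}1=0$. This is \eqref{EqCoefficients}, with
$\Brac{f^\tau}^{\sfg}:=\Brac{\bsf/\tau}^{\sfM^+}$.
\end{proof}

\subsection{The exponent zero}\label{SecZero}

The classical lacunary series show that the logarithm in Theorem \ref{ThmMain1}
is needed. Pick $0<\alpha<1$. Take $T^+=\langle\unit\rangle$ and
$T=\langle\Xi\rangle$, with $|\Xi|=-\alpha$, and set
\[
\sfPi\Xi:=\sum_{k\ge0}2^{k\alpha}\cos(2\pi2^kx_1)\in\mcC^{-\alpha},\qquad
f(x):=\sum_{k\ge0}2^{-k\alpha}\cos(2\pi2^kx_1).
\]
This defines a model, by \eqref{EqNegative}. Since $f$ is bounded and
$\alpha$-H\"older, $f\,\Xi\in\mcD^0$.

Let $\varphi$ be a smooth even test function with $\int\varphi\neq0$. Let
$\chi\in C_c^\infty$ have $\mathbb Z^d$-translates that sum to $1$. For
$\lambda=2^{-n}$, periodicity and orthogonality give
\[
\int\chi(x)f(x)\,\langle\sfPi\Xi,\varphi_x^\lambda\rangle\,dx
=\frac12\sum_{k\ge0}\mathscr F\varphi(2^{k-n},0,\dots,0)=\frac n2\int\varphi+O(1).
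\]
For any distribution $R$, the integral
$\int\chi(x)\langle R,\varphi_x^\lambda\rangle dx$ converges as $\lambda\to0$. Hence
$\sup_x|\langle R-f(x)\sfPi\Xi,\varphi_x^\lambda\rangle|\gtrsim n$ for large $n$,
whatever $R$ is.

\section{Parametrization of admissible models}\label{SecAdmissible}

\subsection{Integration operator and admissible models}

We recall the setting of \cite{BH1}. Fix $\theta>0$ with $\beta_0>-\theta$, and fix
$\varepsilon>0$. Let $(K_n)_{n\ge0}$ be smooth kernels supported in
$\{|y-x|\le2^{-n}\}$, with
\[
|\partial_x^k\partial_y^\ell K_n(x,y)|\lesssim2^{n(d+|k|+|\ell|-\theta-\varepsilon)},
\]
and set $\mathbf I\zeta(x):=\sum_n\langle\zeta,K_n(x,\cdot)\rangle$.

Bounded substitutes for polynomials are built from a finite family
$(U_e,\phi_e,x_e)_{e\in E}$. The $U_e$ are open sets. The functions
$\phi_e\in C_b^\infty$ sum to $1$, and $\phi_e$ vanishes with all its derivatives
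outside $U_e$. The map $x\mapsto x_e\in\bbR^d$ belongs to $C_b^\infty$, and $x_e-x$
is locally constant on $U_e$.

\medskip
\noindent\textbf{Assumption (A).} \emph{The algebra $T^+$ contains elements $X_e^i$
of homogeneity $1$, for $e\in E$ and $1\le i\le d$, with
$\Delta^+X_e^i=X_e^i\otimes\unit+\unit\otimes X_e^i$. The monomials
$\boldsymbol X_e^k=\prod_i(X_e^i)^{k_i}$, including $\boldsymbol X_e^0=\unit$, also
belong to $\mcB$, and $\Delta=\Delta^+$ on them.}

\smallskip
\noindent\textbf{Assumption (B).} \emph{There are linear maps $\mcI:T\to T$ and
$\mcI_k^{e+}:T\to T^+$ that raise homogeneity by $\theta$ and $\theta-|k|$
respectively. For $\tau\in\mcB$, one has $\mcI_k^{e+}\tau=0$ if
$|k|\ge|\tau|+\theta$, and}
\begin{align*}
\Delta\mcI\tau&=(\mcI\otimes\Id)\Delta\tau
+\sum_{e,\ell}\frac{\boldsymbol X_e^\ell}{\ell!}\otimes\mcI_\ell^{e+}\tau,\\
\Delta^+\mcI_k^{e+}\tau&=(\mcI_k^{e+}\otimes\Id)\Delta\tau
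+\sum_\ell\frac{\boldsymbol X_e^\ell}{\ell!}\otimes\mcI_{k+\ell}^{e+}\tau.
\end{align*}

\noindent\textbf{Assumption (C).} \emph{The basis $\mcB^+$ is the free commutative
monoid generated by the $X_e^i$ and the $\mcI_k^{e+}\tau$, for $\tau\in\mcB$ and
$|k|<|\tau|+\theta$. Let $H_{<\alpha}$ be the subalgebra generated by the $X_e^i$
and the $\mcI_k^{e+}\tau$ with $|\tau|<\alpha$. Then $\tau/\sigma\in H_{<|\tau|}$
for all $\tau,\sigma\in\mcB$.}

\medskip
Define $H_{\le\alpha}$ similarly. By (B) and (C), these graded subalgebras are
stable under $\Delta^+$, hence are Hopf subalgebras. The pairs
$(H_{<\alpha},T_{<\alpha})$, $(H_{<\alpha},T_{\le\alpha})$ and
$(H_{\le\alpha},T_{\le\alpha})$ are concrete regularity structures.

Set $\mathbf K_n^e\zeta(z):=\phi_e(z)\langle\zeta,K_n(z,\cdot)\rangle$. The function
$2^{n(\theta+\varepsilon-|j|)}\partial_z^jK_n(z,\cdot)$ is a bounded multiple of
$\varphi_z^{2^{-n}}$ for some test function $\varphi$. For any model, Leibniz' rule
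and \eqref{EqOffDiagonal} therefore give
\begin{equation}\label{EqKernel}
\big|\partial^k(\mathbf K_n^e\sfPi_x\sigma)(z)\big|\lesssim
2^{-n\varepsilon}\,2^{-n(|\sigma|+\theta-|k|)}\max_{j\le k}|\partial^j\phi_e(z)|
\qquad(|z-x|\le2^{-n}).
\end{equation}
So we may define linear forms $J_k^e(x)$ on $T$, bounded in $x$, by
\[
J_k^e(x)\sigma:=\mathbf 1_{|k|<|\sigma|+\theta}
\sum_{n\ge0}\partial^k(\mathbf K_n^e\sfPi_x\sigma)(x)\qquad(\sigma\in\mcB).
\]

\begin{defn}
A model is \emph{admissible} if, for all $e$, $k$ and $\tau\in\mcB$,
\begin{align}
\sfg_x(\boldsymbol X_e^k)&=x_e^k,&
\sfg_x(\mcI_k^{e+}\tau)&=J_k^e(x)\,\widehat{\sfg_x}\tau,\label{EqAdmG}\\
(\sfPi\boldsymbol X_e^k)(x)&=x_e^k,&
\sfPi(\mcI\tau)&=\mathbf I(\sfPi\tau).\label{EqAdmPi}
\end{align}
\end{defn}

\begin{lem}\label{LemExtension}
Let $(\sfg,\sfPi)$ be a model on $(H_{<\alpha},T_{\le\alpha})$ that satisfies
\eqref{EqAdmG} on $H_{<\alpha}$. Extend each $\sfg_x$ to a character of
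$H_{\le\alpha}$ by \eqref{EqAdmG}. The result is a model on
$(H_{\le\alpha},T_{\le\alpha})$.
\end{lem}

\begin{proof}
The extension is bounded, and $\sfg_{yx}$ is multiplicative. It thus suffices to
show that $|\sfg_{yx}(\mcI_k^{e+}\tau)|\lesssim\delta^\kappa$, where $|\tau|=\alpha$,
$\delta:=|y-x|$ and $\kappa:=|\tau|+\theta-|k|>0$. Evaluate
$\sfg_y=\sfg_{yx}*\sfg_x$ on $\mcI_k^{e+}v$, with
$v=\widehat{\sfg_x^{-1}}\tau$. By (B) and \eqref{EqAdmG},
\[
\sfg_{yx}(\mcI_k^{e+}\tau)=J_k^e(y)\,\widehat{\sfg_{yx}}\tau
-\sum_{|\ell|<\kappa}\frac{(y_e-x_e)^\ell}{\ell!}J^e_{k+\ell}(x)\tau=\sum_{n\ge0}D_n.
\]
Here, with $u_n:=\partial^k(\mathbf K_n^e\sfPi_x\tau)$ and
$t_{n,\sigma}:=\sfg_{yx}(\tau/\sigma)\,\partial^k(\mathbf K_n^e\sfPi_y\sigma)(y)$,
\[
D_n:=\sum_{|\sigma|+\theta>|k|}t_{n,\sigma}
-\sum_{|\ell|<\kappa}\frac{(y_e-x_e)^\ell}{\ell!}\,\partial^\ell u_n(x).
\]
We show that $|D_n|\lesssim2^{-n\varepsilon}\delta^\kappa$. Set
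$B(a):=2^{-n\varepsilon}\delta^\kappa(2^n\delta)^{a-\kappa}$. By \eqref{EqKernel},
$t_{n,\sigma}$ is $O\big(B(|\tau|-|\sigma|)\big)$, and the term of index $\ell$ is
$O\big(B(|\ell|)\big)$. Every term of $D_n$ is thus $O(B(a))$ for some $a<\kappa$,
which settles the case $2^n\delta\ge1$.

Assume now $2^n\delta<1$. Since $\sfPi_x=\sfPi_y\widehat{\sfg_{yx}}$, the sum of all
the $t_{n,\sigma}$ is $u_n(y)$, so
\[
D_n=\Big(u_n(y)-\sum_{|\ell|<\kappa}\frac{(y_e-x_e)^\ell}{\ell!}\,
\partial^\ell u_n(x)\Big)-\sum_{|\sigma|+\theta\le|k|}t_{n,\sigma}.
\]
The terms of the last sum are $O(B(a))$ with $a\ge\kappa$. If $y_e-x_e$ is replaced
by $y-x$, the parenthesis becomes a Taylor remainder, which is
$O(B(\lceil\kappa\rceil))$ by \eqref{EqKernel}. These bounds suffice because
$2^n\delta<1$.

It remains to justify the replacement when $y_e-x_e\ne y-x$. The segment $[x,y]$
then leaves $U_e$, so Taylor's formula gives
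$|\partial^j\phi_e(x)|\lesssim\delta^\kappa$ for each $j$. By \eqref{EqKernel},
$|\partial^\ell u_n(x)|\lesssim2^{-n\varepsilon}\delta^\kappa$ for $|\ell|<\kappa$, and
the replacement costs $O(2^{-n\varepsilon}\delta^\kappa)$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmMain2}}

The map of the statement is well defined by Theorem \ref{ThmMain1}. Fix
distributions $\Brac{\tau}\in\mcC^{|\tau|}$, for $\tau\in\mcB$ with $|\tau|<0$. We
first show that exactly one model has these brackets and satisfies
\eqref{EqAdmG} and $\sfPi\unit=1$.

We construct it on $(H_{<\alpha},T_{<\alpha})$, by induction on $\alpha\in A$. For
$\alpha=\beta_0$ the only data are $\sfg_x(X_e^i)=x_e^i$, and \eqref{EqModel} holds.
Assume the model built on $(H_{<\alpha},T_{<\alpha})$, and let $\tau\in\mcB$ with
$|\tau|=\alpha$. Set $\bsh_\tau(x):=\widehat{\sfg_x}\tau-\tau\in T_{<\alpha}$. Then
\[
\bsh_\tau(y)-\widehat{\sfg_{yx}}\bsh_\tau(x)=\widehat{\sfg_{yx}}\tau-\tau,
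\]
so $\bsh_\tau\in\mcD^\alpha$. For any choice of $\sfPi\tau$, one has
$\sfPi_x\tau=\sfPi\tau-\sfPi_x\bsh_\tau(x)$. The model bound for $\tau$ therefore
says that $|\langle\sfPi\tau-\sfPi_x\bsh_\tau(x),\varphi_x^\lambda\rangle|
\lesssim\lambda^\alpha$.
\begin{itemize}
\item If $\alpha<0$, we must set $\sfPi\tau:=\bfP(\bsh_\tau)+\Brac{\tau}$. By Theorem
\ref{ThmMain1}, this differs from the reconstruction $\bfR\bsh_\tau$ by an element
of $\mcC^\alpha$. The bound follows from \eqref{EqNegative}.
\item If $\alpha=0$, then $\tau=\unit$, and $\sfPi\unit=1$ satisfies the bound.
\item If $\alpha>0$, the bound holds if and only if $\sfPi\tau=\bfR\bsh_\tau$.
\end{itemize}
In each case $\sfPi\tau\in\mcC^{\beta_0}$. The extension of $\sfg$ to $H_{\le\alpha}$
is imposed by \eqref{EqAdmG}, and Lemma \ref{LemExtension} closes the induction.

It remains to check \eqref{EqAdmPi}. Let $v=\boldsymbol X_e^k$ or $v=\mcI\tau$. By
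(A), (B) and $\beta_0+\theta>0$, the vector $\widehat{\sfg_x}v$ is the sum of a
multiple $c(x)\unit$ of the unit and of terms of positive homogeneity, with
bounded coefficients. As $\sfPi v=\sfPi_x\widehat{\sfg_x}v$, the quantity
$\langle\sfPi v,\varphi_x^\lambda\rangle$ converges uniformly to $c(x)\int\varphi$
when $\lambda\to0$. Hence $\sfPi v=c$. In the first case $c(x)=x_e^k$. In the
second,
\[
c(x)=\sum_e\sfg_x(\mcI_0^{e+}\tau)=\sum_eJ_0^e(x)\,\widehat{\sfg_x}\tau
=\mathbf I\big(\sfPi_x\widehat{\sfg_x}\tau\big)(x)=\mathbf I(\sfPi\tau)(x).
\]
The model is thus admissible.\qed

\begin{rem}
Brackets of homogeneity zero are not free parameters. Admissibility forces
$\Brac{\unit}=1$. If $\Xi$ is another basis vector with $|\Xi|=0$ and
$\Delta\Xi=\Xi\otimes\unit$, then \eqref{EqModel} forces $\Brac{\Xi}=\sfPi\Xi$ to
belong to $L^\infty$, a proper subspace of $\mcC^0$. For a general $T_0$, the above
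proof shows that at most one admissible model has prescribed brackets
$(\Brac{\tau})_{|\tau|\le0}$. It exists if and only if $\Brac{\unit}=1$ and, at the
step $\alpha=0$, each distribution $\bfP(\bsh_\tau)+\Brac{\tau}$ satisfies the model
bound.
\end{rem}

\appendix
\section{Littlewood--Paley blocks}\label{AppLP}

We use the conventions of \cite[Chapter 2]{BCD11}, with
$\mathscr F\varphi(\xi)=\int\varphi(x)e^{-2\pi\sqrt{-1}\,x\cdot\xi}dx$. The block
$\Delta_i$ is the Fourier multiplier with symbol $\rho_i$, where
$(\rho_i)_{i\ge-1}$ is a smooth radial partition of unity. The function $\rho_{-1}$
is supported in $\{|\xi|<\frac43\}$, the function $\rho_0$ in
$\{\frac34<|\xi|<\frac83\}$, and $\rho_i=\rho_0(2^{-i}\cdot)$ for $i\ge0$. The norm of
$\mcC^\alpha$ is $\|h\|_\alpha=\sup_i2^{i\alpha}\|\Delta_ih\|_{L^\infty}$.

One has $\Delta_i\Delta_j=0$ if $|i-j|\ge2$. For $j\ge1$, the spectrum of
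$(\Delta_{\le j-2}a)\Delta_jh$ lies in $\{\frac1{12}<2^{-j}|\xi|<\frac{10}3\}$, so
$\Delta_i$ annihilates this product if $|i-j|>4$. For $a\in L^\infty$ and
$h\in\mcC^\beta$, the series defining $\sfP_ah$ converges as a tempered
distribution.

The symbol of $\Delta_{\le j}$ is $\rho_{-1}(2^{-j-1}\cdot)$, so its kernel is a
dilate of a fixed Schwartz function. Since $w_i(z-x)\le w_i(z-y)\,w_i(y-x)$, one has
for $m\ge0$ and $|i-j|\le4$
\begin{equation}\label{EqWeight}
|h|\le w_i(\cdot-x)^m\quad\Longrightarrow\quad
|\Delta_{\le j}h|+|\Delta_jh|\lesssim w_i(\cdot-x)^m.
\end{equation}

\begin{lem}\label{LemTest}
Let $m\ge0$ and $\gamma\in\bbR$ satisfy $m-\gamma<r$. Assume that
$|\Delta_ih|\le2^{-i\gamma}w_i(\cdot-x)^m$ for all $i\ge2$. Then, for $n\ge0$ and
$2^{-n-1}<\lambda\le2^{-n}$,
\[
\sum_{i\ge n+2}|\langle\Delta_ih,\varphi_x^\lambda\rangle|\lesssim\lambda^\gamma.
\]
\end{lem}

\begin{proof}
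After dilating $\varphi$ by a factor in $(\frac12,1]$, we may assume
$\lambda=2^{-n}$. For $k\ge2$, set
$\varphi_k:=(\Delta_{k-1}+\Delta_k+\Delta_{k+1})\varphi$. Then
$|\varphi_k|\lesssim2^{-kr}$ everywhere. For $|z|\ge2$ and any $N$, the decay of the
kernels gives $|\varphi_k(z)|\lesssim2^{kd}(2^k|z|)^{-N}$. Hence
$\int|\varphi_k(z)|(1+|z|)^mdz\lesssim2^{-kr}$. By scaling,
\[
|\langle\Delta_{n+k}h,\varphi_x^\lambda\rangle|
=\Big|\int\Delta_{n+k}h(x+\lambda z)\,\varphi_k(z)\,dz\Big|
\lesssim2^{-(n+k)\gamma}\,2^{km}\,2^{-kr},
\]
and the sum over $k\ge2$ converges.
\end{proof}

The case $m=0$ shows that the series $\sum_i\langle\Delta_ih,\varphi_x^\lambda\rangle$
converges for $h\in\mcC^\beta$ with $\beta>-r$. Its sum is the pairing
$\langle h,\varphi_x^\lambda\rangle$. If moreover $\beta<0$, then
$\|\Delta_{\le n+1}h\|_{L^\infty}\lesssim2^{-n\beta}\|h\|_\beta$, so
\begin{equation}\label{EqNegative}
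|\langle h,\varphi_x^\lambda\rangle|\lesssim\|h\|_\beta\,\lambda^\beta
\qquad(-r<\beta<0).
\end{equation}

\end{document}
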